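\documentclass[10pt,aps,pra,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathds{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ketbra}[2]{|#1\rangle\!\langle #2|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Quantum causal discovery without process tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many experiments does it take to find the causal model of a quantum network? Existing algorithms either read the full process matrix, whose size is exponential in the number $n$ of parties, or need the process to be almost noiseless or of a special form. Here we give an algorithm that works directly on the outcomes of local measurements and preparations. It applies to every quantum causal model with commuting mechanisms and at most $k$ parents per party, with arbitrary noise and with or without cycles. For systems of dimension $d$, it finds every causal arrow of strength at least $\eps$, and no false arrow, from $O(k^4(d^2+d)^k\eps^{-2}\log n)$ runs, in time that scales as $n^2\log n$. For an acyclic model, $O(n^2\eps^{-2}\log n)$ runs give a circuit that reproduces every experiment to within $\eps$, however weak the arrows are. We prove that, for local experiments, the first bound is optimal up to the factor $k^4$ and the second up to the factor $\log n$. The algorithm also finds the causal order and detects non-Markovianity when hidden common causes connect groups of bounded size.
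\end{abstract}
\maketitle

\section{Introduction}

Causal models explain correlations in terms of mechanisms, and predict what happens when we intervene on a system~\cite{Pearl}. Much of their value comes from discovery algorithms, which turn data into a graph of causal relations. For a large network, such an algorithm is useful only if the data and the computation it needs grow slowly with the number of nodes.

Quantum causal models were formulated in Refs.~\cite{CS,Allen,BLO} and extended to cyclic graphs in Ref.~\cite{BLOcyc}. The first discovery algorithm for them is due to Giarmatzi and Costa~\cite{GC}. It finds the causal order of $n$ parties, decides whether the process is Markovian and, if so, returns the minimal graph and the mechanisms. It makes only $O(n^2)$ tests, but these act on the full process matrix, which has $d^{4n}$ entries and must be obtained by tomography. It also has to be told how each output splits into subsystems, one for each child. Barrett, Lorenz and Oreshkov~\cite{BLO} removed this last requirement by treating the more general models in which the mechanisms merely commute. Their algorithm again starts from the full process matrix.

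Bai \emph{et al.}~\cite{Bai20,Bai22} showed that tomography can sometimes be avoided. Their main algorithm finds a causal order in polynomial time if the Kraus rank of the whole process is polynomial in $n$. This fails once each mechanism has its own independent noise. Their second algorithm needs only $O(\log n)$ runs, but relies on correlations between one output and one input at a time. It does not see, for example, that a party receives the parity of two bits. There are also efficient methods for learning shallow \emph{unitary} circuits~\cite{Huang24}, and for learning the Choi state of a noisy channel on a \emph{known} one-dimensional chain~\cite{LW}.

Here we give an algorithm that carries out all three tasks of Ref.~\cite{GC} from a polynomial number of runs and in polynomial time. It assumes only that the mechanisms commute and that each involves a bounded number of parties. It needs no subsystem splitting, no geometry, and no bound on the noise or on the number of children. The graph is found from $O(\log n)$ runs (Theorem~\ref{thm:graph}). The process itself is recovered as a circuit from $O(n^2\log n)$ runs, with an error bound that holds for every intervention and without any faithfulness assumption (Theorem~\ref{thm:model}). Lower bounds show that both rates are nearly optimal and that the locality assumption cannot be dropped (Theorem~\ref{thm:lower}). For bounded degree, polynomially many runs also suffice to learn processes with indefinite causal order (Theorem~\ref{thm:cyclic}).

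Several ingredients are known. Reading the graph from single-party marginals is the criterion of Ref.~\cite{BLO}. Combined with the method of Ref.~\cite{Huang24} for learning few-body observables, it would already give a logarithmic number of runs, with a prefactor $2^{O(k)}$ and a search over $n^k$ parent sets. Theorem~\ref{thm:graph} identifies the optimal base of the exponential and removes the search. For this it uses the resampling test for juntas~\cite{Fischer}, random group testing~\cite{DH} and Levin's work investment strategy~\cite{Goldreich}. Our estimator is of the classical shadow type~\cite{HKP}. Nested square roots have been used to assemble states from conditional operators~\cite{LP,LZ}, and Ref.~\cite{BLO} shows that exactly commuting mechanisms have a circuit realization. The main new step, Lemma~\ref{lem:glue}, shows that estimated mechanisms, which do not commute, can be assembled with only a linear loss in accuracy. A classical counterpart of our setting is studied in Ref.~\cite{ABDK}.

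\section{Quantum causal models}

\subsection{Process framework}

Each party $j\in[n]=\{1,\dots,n\}$ receives an input $A^j_I$ and sends out an output $A^j_O$, both of dimension $d\ge2$. If $M_j$ is the Choi matrix of the completely positive map realized by party $j$, the probability of the joint outcome is~\cite{OCB}
\begin{equation}
p=\Tr[W(M_1\otimes\cdots\otimes M_n)].
\label{eq:born}
\end{equation}
The \emph{process matrix} $W$ is positive semidefinite and gives $p=1$ whenever all the maps are trace preserving (CPTP). We use the conventions of Ref.~\cite{GC}, so observing the effect $E$ and preparing the state $\sigma$ corresponds to $M=E\otimes\sigma^{\mathsf T}$. A \emph{run} is one sample from Eq.~\eqref{eq:born}. An experiment is \emph{local} if the parties share no entanglement and keep no quantum memory between runs. Their instruments may depend on shared randomness and on all earlier runs.

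Operators are tacitly extended by the identity. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. For a set $\Lambda$ of systems, let
\[
\D_\Lambda X=\frac{\id^\Lambda}{\dim\Lambda}\otimes\Tr_\Lambda X .
\]
When the subscript is a party or a set of parties, it refers to their outputs. The map $\D_\Lambda$ does not increase the operator norm. It takes process matrices to process matrices, because each party can depolarize its own systems.

We compare processes by the largest difference that they make in an experiment:
\begin{equation}
\dist(W,W')=\sup\sum_x\big|\Tr[M_x(W-W')]\big| .
\end{equation}
Here $M_x\ge0$ describes the joint outcome $x$, and the supremum is over all instruments, including those that use a shared entangled state. Every process matrix $\Omega$ satisfies $\sum_x\Tr[M_x\Omega]=1$ for such instruments~\cite{OCB,Araujo}. Hence $\pm(W-W')\le\eps\Omega$ implies $\dist(W,W')\le\eps$.

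\subsection{From process matrices to graphs}

For $S\subseteq[n]$, let $T_S$ be the partial trace of $W$ over the inputs of all parties outside $S$. It is the Choi matrix of a channel from all the outputs to the inputs of $S$. We write $T_i$ for $T_{\{i\}}$. The \emph{strength} with which $j$ signals to $S$, and the \emph{parents} of $S$, are
\begin{equation}
s(j\to S)=\|T_S-\D_jT_S\|,\qquad \Gamma(S)=\{j:s(j\to S)>0\}.
\end{equation}
Thus $T_S$ acts trivially on the outputs outside $\Gamma(S)$, and $S\subseteq S'$ implies $\Gamma(S)\subseteq\Gamma(S')$. The \emph{graph} of $W$ has an arrow $j\to i$ whenever $j\in\Gamma(i)$.

The process is \emph{compatible} with the order $1,\dots,n$ if
\begin{equation}
\Gamma(\{1,\dots,t\})\subseteq\{1,\dots,t-1\}\quad\text{for all }t .
\label{eq:comb}
\end{equation}
This is the condition for a quantum comb~\cite{CDP}. The process is \emph{causally ordered} if it is compatible with some order. It is \emph{Markovian} if the $T_i$ commute, $W=\prod_iT_i$, and the graph is acyclic~\cite{Allen,BLO}.

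To test Markovianity we need a wider class. We call $W$ \emph{$(c,k)$-local} if the parties can be partitioned into blocks of size at most $c$ such that
\begin{equation}
W=\prod_{\text{blocks }C}X_C ,
\label{eq:local}
\end{equation}
where the $X_C$ commute and each $X_C$ is the Choi matrix of a channel from at most $k$ outputs to the inputs of $C$. The algorithm is given $c,k\ge1$, but not the blocks. For $c=1$ these are the quantum causal models of Ref.~\cite{BLOcyc}, cyclic or not, with at most $k$ parents per party. Larger blocks describe hidden common causes (Section~\ref{sec:latent}). We put $K=ck$ and call a set \emph{small} if it has between $1$ and $c$ members. There are at most $n^c$ small sets.

\begin{lemma}\label{lem:marg}
If Eq.~\eqref{eq:local} holds, then $T_S=\prod_CT_{S\cap C}$, and marginals of subsets of different blocks commute. In particular, $|\Gamma(S)|\le K$ for every small $S$.
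\end{lemma}
\begin{proof}
Only $X_C$ acts on the inputs of $C$. A partial trace over these inputs can therefore be moved onto $X_C$, both in the product and in the commutators. Tracing out all of them turns $X_C$ into $\id$. A small set meets at most $c$ blocks.
\end{proof}

\section{Quantum causal discovery}

\subsection{The experiments}

Fix pure states $\phi_1,\dots,\phi_q$ that form a $2$-design:
\begin{equation}
\frac1q\sum_x\phi_x\otimes\phi_x=\frac{\id+\mathrm{SWAP}}{d(d+1)} .
\label{eq:design}
\end{equation}
Such a set exists for every $d$~\cite{SZ}. For qubits we can take the six Pauli eigenstates. The operators $E_x=(d/q)\phi_x$ form a measurement. The operators $F_x=(d+1)\phi_x-\id$ have norm $d$, and Eq.~\eqref{eq:design} gives $\sum_x\Tr[E_xX]F_x=X$ for all $X$.

A \emph{setting} is a string $z\in[q]^n$. In a run with setting $z$, party $j$ measures $\{E_x\}$ and, whatever the outcome, prepares $\phi_{z_j}^{\mathsf T}$. The parties do not need to know their order to do this. For $x\in[q]^S$, let $E_x$ and $F_x$ denote the tensor products over $S$. The outcomes of $S$ then have probabilities
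\begin{equation}
p(x|z)=\Tr[O_x\Phi_z],\qquad \Phi_z=\bigotimes_j\phi_{z_j},\qquad T_S=\sum_xF_x\otimes O_x ,
\label{eq:px}
\end{equation}
where $O_x$ is the trace of $E_xT_S$ over the inputs of $S$. The next lemma says how much of an operator is visible to random product states.

\begin{lemma}\label{lem:visible}
Let $\kappa=(d^2+d)^{-K}$. If $X$ is Hermitian and acts on at most $K$ outputs, then $\E_z(\Tr X\Phi_z)^2\ge\kappa\|X\|^2$ for uniform $z$.
\end{lemma}
\begin{proof}
Regard $X$ as an operator on $K'\le K$ systems. By Eq.~\eqref{eq:design}, the expectation equals $(d^2+d)^{-K'}\sum_B\|\Tr_BX\|_2^2$, where $B$ ranges over the subsets of these systems. Keep only $B=\emptyset$.
\end{proof}

\subsection{The algorithm}

The algorithm has three stages. The first estimates the parents of every small set, the second orders the parties, and the third tests Markovianity and builds the model. The parameter $\delta$ is the allowed probability of failure. The proofs are in the Appendix.

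\paragraph{Finding the parents:}
We change the states prepared by a group $J$ of parties and look for changes in the statistics elsewhere. An influence may be large for a few settings or small for many, so we probe at several scales. Given a threshold $\eps$, put
\begin{equation}
a=\frac{\eps}{2(qd)^c},\quad \ell_*=\Big\lceil\log_4\frac4\kappa\Big\rceil,\quad
b_\ell=\Big\lceil\frac{48\ell_*}{4^\ell\kappa}\Big\rceil,\quad
r_\ell=\Big\lceil\frac{2\cdot4^\ell}{a^2}\ln(40q^cb)\Big\rceil ,
\label{eq:params}
\end{equation}
where $1\le\ell\le\ell_*$ and $b=\sum_\ell b_\ell$. To \emph{test} $J$, we draw $b_\ell$ independent pairs $(z,z')$ for each $\ell$. In each pair $z$ is uniform, and $z'$ is obtained by redrawing the entries of $z$ in $J$. Both settings are run $r_\ell$ times. A small set $S$ \emph{responds} if, for some pair at some scale $\ell$, the two frequencies of some outcome $x\in[q]^S$ differ by more than $2^{-\ell}a$.

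We test $G=\lceil120K\ln(n^{c+1}/\delta)\rceil$ random groups, each containing each party independently with probability $1/(10K)$. We put $j$ in $\hat\Gamma(S)$ if $S$ responds to at least $G/(20K)$ groups that contain $j$. The same runs serve for all $j$ and $S$.

\paragraph{Finding the causal order:}
As in Ref.~\cite{GC}, we remove parties starting from the last. Among the remaining parties we look for one that is not in $\hat\Gamma(S)$ for any small set $S$ of remaining parties. We place it last among them, remove it, and repeat. If there is no such party, we report that $W$ is not causally ordered. Otherwise we relabel the parties in the order found.

\paragraph{Markovianity and the model:}
To reach a final accuracy $\eps$, we set $\eta=\eps/(C_0n)$, where $C_0$ is a large enough constant depending on $d,c,k$. We run the first two stages with threshold $\eta_0=\eta/(K+4+2d^2)$. We then make further runs with independent uniform settings, and for each small $S$ we average
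\begin{equation}
F_x\otimes\bigotimes_{j\in\hat\Gamma(S)}\big(dF_{z_j}\big)^{A^j_O},
\label{eq:shadow}
\end{equation}
where $x$ is the outcome of $S$. This gives an estimate $\hat T_S$. For single parties we adjust it slightly so that it is a channel. We report that $W$ is not Markovian unless
\begin{equation}
\|\hat T_{S\cup\{i\}}-\hat T_i\hat T_S\|\le3d^c\eta\qquad\text{for all }i\notin S,\ 1\le|S|<c .
\label{eq:test}
\end{equation}
If the test is passed, we return the graph with parent sets $\hat\Gamma(t)$ and the process
\begin{equation}
\hat W=\hat R_1\hat R_2\cdots\hat R_n\hat R_n\cdots\hat R_2\hat R_1,\qquad \hat R_t=\sqrt{\hat T_t}.
\label{eq:What}
\end{equation}
The plain product of the $\hat T_t$ would not do: the estimates need not commute, so their product need not even be Hermitian.

The process $\hat W$ is realized by a circuit of $n$ gates. The circuit stores the output of every party. At step $t$ it applies the isometry
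\begin{equation}
V_t=\sum_{\alpha,\beta=1}^d\ket\alpha^{A^t_I}\ket\beta^{\mathrm{env}}\otimes\bra\beta\hat R_t^{\mathsf T}\ket\alpha
\label{eq:gate}
\end{equation}
to the stored outputs of $\hat\Gamma(t)$, sends $A^t_I$ to party $t$, and discards the environment. The matrix element is taken on $A^t_I$, so it is an operator on these stored outputs.

\subsection{Minimality}

By Lemma~\ref{lem:marg}, any factorization of $W$ into commuting single-party mechanisms has the $T_i$ as its factors. The graph of $W$ is therefore the unique minimal graph of a causal model for it~\cite{BLO}. Except with probability $\delta$, our algorithm returns a subgraph of this graph, and the whole graph if no arrow is weaker than the threshold. Arbitrarily weak arrows cannot be found with a finite number of runs. Theorem~\ref{thm:model} shows that leaving them out does no harm to the predictions.

\section{Complexity of the algorithm}

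We count runs and classical arithmetic operations. The square root or norm of a matrix of bounded size counts as one operation. Throughout, $0<\eps,\delta\le1/2$.

\begin{theorem}[Graph and causal order]\label{thm:graph}
Let $W$ be $(c,k)$-local. The first two stages use
\[
N=O\big(K^4(d^2+d)^K\eps^{-2}\log(n/\delta)\big)
\]
runs and $O(n^cN+n^{c+1}K\log(n/\delta))$ operations, with constants depending only on $d$ and $c$. With probability at least $1-\delta$, both of the following hold.

(i) For every small $S$, $\{j:s(j\to S)\ge\eps\}\subseteq\hat\Gamma(S)\subseteq\Gamma(S)$.

(ii) The algorithm either reports correctly that $W$ is not causally ordered, or returns an order in which $s(j\to S)<\eps$ whenever $S$ is small and $j$ precedes no member of $S$. If no strength $s(j\to S)$ with $S$ small lies in $(0,\eps)$, then $W$ is compatible with this order.
\end{theorem}

\begin{theorem}[Markovianity and the model]\label{thm:model}
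Let $W$ be $(c,k)$-local. The full algorithm uses
\[
N=O\big(n^2\eps^{-2}\log(n/\delta)\big)
\]
runs and $O(n^cN)$ operations, with constants depending only on $d,c,k$. With probability at least $1-\delta$, it either reports correctly that $W$ is not Markovian, or returns a causally ordered process $\hat W$, given as a circuit, with $\dist(W,\hat W)\le\eps$.
\end{theorem}

In particular, every Markovian process with a bounded number of parents per party is learned. The next theorem shows how little room there is for improvement.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\eps\le1/4$, and consider methods that succeed with probability at least $2/3$.

(a) Let $n\ge k+1296$. Finding the graph of every Markovian process with at most $k$ parents per party and all arrows of strength at least $\eps$ takes $\Omega((d^2+d)^k\eps^{-2}\log(n-k))$ runs of local experiments.

(b) With arbitrary entanglement and quantum memory, the same task takes $\Omega(d^k\eps^{-2}\log(n-k))$ runs.

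(c) Let $n\ge20$. Learning every Markovian process with $k=1$ to distance $\eps$ takes $\Omega(n^2\eps^{-2})$ runs of local experiments.

(d) Let $n\ge c$. The guarantee of Theorem~\ref{thm:model} takes $\Omega(d^{c/2})$ runs, whatever experiments are allowed.
\end{theorem}

For $c=1$, parts (a) and (c) match Theorems~\ref{thm:graph} and~\ref{thm:model} up to factors $k^4$ and $\log n$, respectively. Parts (b) and (d) show that no method is efficient if $k$ or $c$ is comparable to $n$.

If $W$ is classical, that is, diagonal in a known product basis, the parties can prepare basis states. Lemma~\ref{lem:visible} then holds with $\kappa=d^{-K}$, and the first stage matches (b) up to $k^4$. For local experiments, each additional parent thus costs a factor $d$ in a classical network and a factor $d(d+1)$ in a quantum one.

\section{Non-Markovian processes}

\subsection{Latent nodes}\label{sec:latent}

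Take a Markovian model in which some nodes are latent and apply fixed channels. Link each latent node to its children, and group the observed parties by the connected components of these links. The input and output of a latent node appear only in the mechanisms of its own component. Eliminating them therefore gives one channel for each component, and these channels still commute. The observed process is $(c,k)$-local if each component contains at most $c$ observed parties and has at most $k$ observed parents.

Theorem~\ref{thm:graph} finds the causal order of such a process, whatever the dimension of the latent systems. If the test~\eqref{eq:test} fails, it also tells us where to look. By Lemma~\ref{lem:marg}, $T_{S\cup\{i\}}\ne T_iT_S$ is possible only if $i$ shares a block with a member of $S$.

\subsection{Dynamical and indefinite causal order}

Giarmatzi and Costa asked whether discovery is possible when the causal order is not fixed~\cite{GC}. Many such processes, including the quantum switch and all unitary processes, were later shown to be causal models on cyclic graphs~\cite{BLOcyc}. Theorem~\ref{thm:graph}(i) finds their graphs at the same cost as acyclic ones. If the number of children is also bounded, we can learn the process too.

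\begin{theorem}[Cyclic models]\label{thm:cyclic}
Let $W$ be $(1,k)$-local, possibly with cycles, and let each party have at most $k$ children. Skip the second stage and form $\hat W$ by Eq.~\eqref{eq:What} in any order, with $\eta$ a small enough constant multiple of $\eps^2/n^2$. This takes $O(n^4\eps^{-4}\log(n/\delta))$ runs and gives $\dist(W,\hat W)\le\eps$ with probability at least $1-\delta$. The constants depend only on $d$ and $k$.
\end{theorem}

Here $\hat W$ is positive, but its probabilities are normalized only to within $\eps$.

\subsection{Different definitions of Markovianity}

The definition used in Refs.~\cite{CS,GC} requires each output to split into subsystems, with one for each child. Such mechanisms commute, so this is a special case of our setting, and the splitting need not be known. If it is known, each subsystem can be treated as a separate possible parent, and only the subsystems need to have bounded dimension. This, and unequal dimensions in general, only changes the notation. For a process that is Markovian in this narrower sense, the estimated mechanisms then act on disjoint systems, and $\hat W$ is exactly Markovian as well.

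In general, the estimated mechanisms commute only approximately. Passing the test certifies that $W$ is close to the returned circuit. We do not claim that it is close to an exactly Markovian process.

\section{Conclusions}

For a quantum network with local mechanisms, finding the causal graph takes $\Theta(\log n)$ runs, and learning an acyclic model takes $n^2$ local runs up to a logarithm. Single-system measurements and preparations are enough, and the process matrix is never written down. The results are theoretical, and we report no implementation.

The locality of the mechanisms is a promise that the algorithm does not verify. Processes with a long memory and a low Kraus rank are covered by Ref.~\cite{Bai22} and not by our method, so the two are complementary. It remains open whether entangled probes can lower the cost per parent from $d(d+1)$ towards $d$, and whether exactly commuting mechanisms can be found efficiently.

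\appendix
\section*{Appendix}

\subsection*{Stage 1: proof of Theorem~\ref{thm:graph}(i)}

\emph{One test.} Fix a small set $S$ and a group $J$. For a pair $(z,z')$ and an outcome $x$, let $g=p(x|z)-p(x|z')$. The difference of the frequencies is an average of $r_\ell$ independent variables in $[-1,1]$ with mean $g$. By Hoeffding's inequality, it deviates from $g$ by $2^{-\ell}a$ or more with probability at most $1/(20q^cb)$. So, with probability at least $19/20$, no such deviation occurs for any pair or outcome. If $J\cap\Gamma(S)=\emptyset$, then $g=0$ always, and $S$ responds with probability at most $1/20$.

Now let $j\in J$ satisfy $s(j\to S)\ge\eps$. By Eq.~\eqref{eq:px}, some $x$ has $\|O_x-\D_jO_x\|\ge\eps/(qd)^c$. Put $X=O_x-\D_JO_x$. Since $O_x-\D_jO_x=X-\D_jX$, we have $\|X\|\ge a$. Also
\[
g=\Tr X\Phi_z-\Tr X\Phi_{z'} .
\]
Given the entries outside $J$, the two terms are independent and identically distributed. Their mean is zero, because the design states average to $\id/d$ and $\D_JX=0$. Lemmas~\ref{lem:marg} and~\ref{lem:visible} give $\E g^2\ge2\kappa\|X\|^2$. Hence $h=|g|/(2\|X\|)$ lies in $[0,1]$ and $\E h^2\ge\kappa/2$. On the other hand,
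\[
\E h^2\le4^{-\ell_*}+\sum_{\ell=1}^{\ell_*}4^{1-\ell}\Pr[h>2^{-\ell}],\qquad4^{-\ell_*}\le\kappa/4 .
\]
So some $\ell$ has $\Pr[h>2^{-\ell}]\ge4^\ell\kappa/(16\ell_*)$. Except with probability $e^{-3}<1/20$, one of the $b_\ell$ pairs at this scale has $|g|>2\cdot2^{-\ell}a$. Therefore $S$ responds with probability at least $9/10$.

\emph{All tests.} Let $p_0=1/(10K)$, and consider the event that a random group contains $j$ and $S$ responds to it. If $s(j\to S)\ge\eps$, its probability is at least $0.9p_0$. If $j\notin\Gamma(S)$, its probability is at most $p_0(Kp_0+1/20)=0.15p_0$. The decision threshold is $0.5p_0G$. By the Chernoff bound, the decision is wrong with probability at most $e^{-p_0G/12}\le\delta/n^{c+1}$. A union bound over $(j,S)$ proves (i).

\emph{Cost.} We have $\ell_*=O(K)$, $4^{\ell_*}<16/\kappa$, $4^\ell b_\ell=O(K/\kappa)$ and $\ln b=O(K)$. One test thus takes $2\sum_\ell b_\ell r_\ell=O(K^3\kappa^{-1}\eps^{-2})$ runs, and there are $G=O(K\log(n/\delta))$ tests. Computing the frequencies takes $O(n^cN)$ operations and counting the responses takes $O(n^{c+1}G)$. \qed

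\subsection*{Stage 2: proof of Theorem~\ref{thm:graph}(ii)}

We first show that $W$ is compatible with an order if and only if
\begin{equation}
\text{for every small $S$, each $j\in\Gamma(S)$ precedes the last member of $S$.}
\label{eq:localorder}
\end{equation}
If Eq.~\eqref{eq:comb} holds and $t$ is the last member of $S$, then $\Gamma(S)\subseteq\Gamma(\{1,\dots,t\})\subseteq\{1,\dots,t-1\}$. Conversely, Lemma~\ref{lem:marg} shows that $\Gamma(\{1,\dots,t\})$ is contained in the union of the sets $\Gamma(C\cap\{1,\dots,t\})$. Condition~\eqref{eq:localorder} places each of these in $\{1,\dots,t-1\}$.

Assume that (i) holds. If $W$ is compatible with some order, the remaining party that is last in that order can always be removed, by~\eqref{eq:localorder} and $\hat\Gamma\subseteq\Gamma$. So a negative report is correct. Suppose instead that an order is returned, and that $j$ precedes no member of a small set $S$. All of $S$ was still present when $j$ was removed, so $j\notin\hat\Gamma(S)$ and $s(j\to S)<\eps$. If no strength lies in $(0,\eps)$, this gives~\eqref{eq:localorder}. Each of the $n$ rounds takes $O(n^cK)$ operations. \qed

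\subsection*{Stage 3: proof of Theorem~\ref{thm:model}}

From here on, the constants in upper bounds may depend on $d,c,k$. We give failure probability $\delta/2$ to the first stage and $\delta/2$ to the estimation.

\emph{The estimates.} Let $\bar T_S$ be $T_S$ with all outputs outside $\hat\Gamma(S)$ depolarized. At most $K$ of these are parents of $S$, and each has strength less than $\eta_0$. Depolarizing them one at a time gives $\|T_S-\bar T_S\|\le K\eta_0$. By Eq.~\eqref{eq:px} and $\sum_x\Tr[E_xX]F_x=X$, the operator~\eqref{eq:shadow} has mean $\bar T_S$. Its dimension and norm are bounded. Applying Hoeffding's inequality to its entries, $O(\eta^{-2}\log(n/\delta))$ runs give Hermitian averages $\tilde T_S$ with $\|\tilde T_S-\bar T_S\|\le\eta_0$ for all small $S$.

For $|S|>1$ we take $\hat T_S=\tilde T_S$. For a single party we take
\[
T_i'=\tilde T_i-\D_{A^i_I}\tilde T_i+\id/d,\qquad\hat T_i=\frac{T_i'+2\eta_0\id}{1+2d\eta_0}.
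\]
Then $\|T_i'-\bar T_i\|\le2\eta_0$, so $\hat T_i\ge0$ and $\Tr_{A^i_I}\hat T_i=\id$. A channel's Choi matrix has norm at most the dimension of the system that it produces, by Eq.~\eqref{eq:twirl} below. Hence $\|\hat T_i-\bar T_i\|\le(4+2d^2)\eta_0$, and
\begin{equation}
\|\hat T_S-T_S\|\le\eta\quad\text{for every small }S .
\label{eq:est}
\end{equation}

\emph{The test.} By Eq.~\eqref{eq:est}, the left side of Eq.~\eqref{eq:test} differs from $\|T_{S\cup\{i\}}-T_iT_S\|$ by at most $(1+d+d^{c-1})\eta\le3d^c\eta$. A Markovian process is causally ordered and has $T_{S\cup\{i\}}=T_iT_S$, by Lemma~\ref{lem:marg} with blocks of size one. It is therefore never rejected. Conversely, if the test is passed, then
\begin{equation}
\|T_{S\cup\{i\}}-T_iT_S\|\le6d^c\eta\qquad\text{for all }i\notin S,\ |S|<c .
\label{eq:passed}
\end{equation}

\emph{The circuit.} Put $L_t=\hat R_1\cdots\hat R_t$ and $L_0=\id$. The second stage ensures that $\hat\Gamma(t)\subseteq\{1,\dots,t-1\}$. So $L_t$ acts only on the inputs of $1,\dots,t$ and the outputs of $1,\dots,t-1$. Moreover $\Tr_{A^t_I}L_tL_t^\dagger=L_{t-1}L_{t-1}^\dagger$. Thus $L_tL_t^\dagger$ is a comb on the first $t$ parties, and $\hat W=L_nL_n^\dagger$ is a causally ordered process matrix.

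For any operator $Y$ on the stored outputs, Eq.~\eqref{eq:gate} gives
\[
V_t^\dagger\big(\ketbra{\alpha}{\alpha'}\otimes\id^{\mathrm{env}}\otimes Y\big)V_t=\bra\alpha\hat R_t^{\mathsf T}Y\hat R_t^{\mathsf T}\ket{\alpha'} .
\]
Taking $Y=\id$ and summing over $\alpha=\alpha'$ shows that $V_t$ is an isometry. Iterating from $t=n$ down to $t=1$ shows that the adjoint of the circuit maps $\bigotimes_t\ketbra{\alpha_t}{\alpha'_t}$ to $\bra{\alpha_1\cdots\alpha_n}\hat W^{\mathsf T}\ket{\alpha_1'\cdots\alpha_n'}$. This says that its Choi matrix is $\hat W$.

\emph{The error.} We need two elementary inequalities.

\begin{lemma}\label{lem:ineq}
(i) Let $T,T'\ge0$ have square roots $R,R'$. For any $Y$,
\[
\|R(RY-YR')\|_2\le\|TY-YT'\|_2,\qquad\|RY-YR'\|_2^2\le\|TY-YT'\|_2\|Y\|_2 .
\]
(ii) Let $X,Z$ act on a system $\Lambda$ of dimension $D$, and let $Q\ge0$ act on a larger system. Then
\[
\pm(XQZ^\dagger+ZQX^\dagger)\le2D^2\|X\|\|Z\|\,\D_\Lambda Q .
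\]
\end{lemma}
\begin{proof}
(i) Take matrix elements between eigenvectors of $T$ and $T'$ with eigenvalues $\lambda$ and $\mu$. The elements of $RY-YR'$ and $TY-YT'$ are those of $Y$ multiplied by $\sqrt\lambda-\sqrt\mu$ and $\lambda-\mu$. Both $\sqrt\lambda\,|\sqrt\lambda-\sqrt\mu|$ and $|\sqrt\lambda-\sqrt\mu|^2$ are at most $|\lambda-\mu|$. The first bound follows at once, and the second by Cauchy--Schwarz.

(ii) The map $\D_\Lambda$ is the average of $D^2$ unitary conjugations, one of which is trivial. Hence
\begin{equation}
Q\le D^2\,\D_\Lambda Q .
\label{eq:twirl}
\end{equation}
Rescale so that $\|X\|=\|Z\|$. Since $(X\mp Z)Q(X\mp Z)^\dagger\ge0$, the left side is at most $XQX^\dagger+ZQZ^\dagger$. Now use Eq.~\eqref{eq:twirl} and the fact that $X$ and $Z$ commute with $\D_\Lambda Q$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $W$ be $(c,k)$-local and $\eta\le1$. Let each $\hat T_t$ be a channel from outputs in $\Gamma(t)\cap\{1,\dots,t-1\}$ to $A^t_I$, with $\|\hat T_t-T_t\|\le\eta$. If Eq.~\eqref{eq:passed} holds, then $\dist(W,\hat W)=O(n\eta)$.
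\end{lemma}
\begin{proof}
Write $T_{>t}$ for $T_{\{t+1,\dots,n\}}$, and let $H_t=L_tT_{>t}L_t^\dagger$. Then $H_0=W$, $H_n=\hat W$, and
\begin{equation}
H_t-H_{t-1}=L_{t-1}\big(\hat R_tT_{>t}\hat R_t-T_{>t-1}\big)L_{t-1}^\dagger .
\label{eq:hybrid}
\end{equation}
We will bound this difference by $O(\eta)$ times a process matrix.

Fix $t$, let $C$ be its block, and let $P=C\cap\{t+1,\dots,n\}$. Put
\[
Y=T_P,\quad Y'=T_{P\cup\{t\}},\quad Q=T_{\{t+1,\dots,n\}\setminus C},\quad R=\sqrt{T_t},\quad\Delta=\hat R_t-R .
\]
By Lemma~\ref{lem:marg}, $T_{>t}=YQ$ and $T_{>t-1}=Y'Q$, and $Q$ commutes with $Y$, $Y'$ and $R$. It need not commute with $\Delta$. The operators $Y,Y',R,\Delta$ all act on the set $\Lambda$ made of the inputs of $C$ and the outputs of $\Gamma(C)$, whose dimension is at most $d^{c+k}$. On $\Lambda$, all norms are equivalent up to constants. Expanding,
\begin{equation}
\hat R_tT_{>t}\hat R_t-T_{>t-1}=(RYR-Y')Q+\big(\Delta YR\,Q+Q\,RY\Delta\big)+\Delta\sqrt Y\,Q\sqrt Y\Delta .
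\label{eq:expand}
\end{equation}

Lemma~\ref{lem:ineq}(i), applied to $T_t$ and $\hat T_t$ with the identity in place of $Y$, gives
\[
\|R\Delta\|=O(\eta),\qquad\|\Delta\|=O(\sqrt\eta).
\]
By Eq.~\eqref{eq:passed}, $T_tY$ is within $O(\eta)$ of the Hermitian operator $Y'$, so $\|[T_t,Y]\|=O(\eta)$. Lemma~\ref{lem:ineq}(i) with $T=T'=T_t$ then gives
\[
\|R[R,Y]\|=O(\eta),\qquad\|[R,Y]\|=O(\sqrt\eta).
\]
It follows that
\[
RYR-Y'=(T_tY-Y')-R[R,Y]\qquad\text{and}\qquad RY\Delta=YR\Delta+[R,Y]\Delta
\]
both have norm $O(\eta)$, and that $\|\Delta\sqrt Y\|^2=O(\eta)$. Each of the three terms in Eq.~\eqref{eq:expand} thus has the form of Lemma~\ref{lem:ineq}(ii), with $\|X\|\|Z\|=O(\eta)$. By Eq.~\eqref{eq:hybrid},
\begin{equation}
\pm(H_t-H_{t-1})\le O(\eta)\,\Omega_t,\qquad\Omega_t=L_{t-1}Q'L_{t-1}^\dagger,\qquad Q'=d^{-|P|-1}\D_\Lambda Q .
\label{eq:step}
\end{equation}

We claim that $\Omega_t$ is a process matrix. It is positive, so let $M_1,\dots,M_n$ be CPTP maps. The operator $Q'$ acts trivially on the inputs of $1,\dots,t-1$, and we regard it as an operator on the other systems. Then
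\begin{equation}
\Tr\Big[\Omega_t\bigotimes_jM_j\Big]=\Tr[Q'(\sigma\otimes M_t\otimes\cdots\otimes M_n)],
\label{eq:norm}
\end{equation}
where $\sigma$ is the trace of $L_{t-1}^\dagger(M_1\otimes\cdots\otimes M_{t-1})L_{t-1}$ over those inputs. It is an operator on the outputs of $1,\dots,t-1$, and $\Tr\sigma=1$ because $L_{t-1}L_{t-1}^\dagger$ is a comb. Now $d^{-(t-1)}Q'$, extended by the identity, is $W$ with some inputs and outputs depolarized, so it is a process matrix. Letting the first $t-1$ parties discard their inputs and prepare states, we see that the right side of Eq.~\eqref{eq:norm} is $1$ for every product state $\sigma$. By linearity it is $1$ for every $\sigma$ of unit trace. This proves the claim.

Summing Eq.~\eqref{eq:step} gives $\pm(W-\hat W)\le O(n\eta)\,\Omega$, where $\Omega=\frac1n\sum_t\Omega_t$ is a process matrix.
\end{proof}

With $\eta=\eps/(C_0n)$ and $C_0$ large enough, Lemma~\ref{lem:glue} gives $\dist(W,\hat W)\le\eps$. The first stage and the estimation each take $O(\eta^{-2}\log(n/\delta))$ runs, and each run is processed once for each small set. This proves Theorem~\ref{thm:model}. \qed

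\subsection*{Lower bounds: proof of Theorem~\ref{thm:lower}}

The proofs use standard second-moment and Assouad arguments~\cite{Tsybakov}.

\emph{Parts (a) and (b).} Take $k$ sources, which receive fixed states, and $m=n-k$ sinks, whose outputs are discarded. Let $\Pi_{+1},\Pi_{-1}$ be orthogonal pure states. Under the null hypothesis, each sink receives $\Pi_y$ for an independent uniform sign $y$. Under hypothesis $(i,u)$, the mechanism of sink $i$ is replaced by
\[
T_i=\sum_{y=\pm1}\Pi_y\otimes\frac{\id+4\eps yO_u}{2},
\]
where $O_u$ acts on the outputs of the sources and has norm $1$. We reveal all the signs to the learner, which can only help.

For (a), $u=U_1\otimes\cdots\otimes U_k$ is a product of independent Haar unitaries and
\[
O_u=u\big(\ketbra01^{\otimes k}+\ketbra10^{\otimes k}\big)u^\dagger .
\]
Each arrow has strength $2\eps$. In a local experiment, given their own outcomes, the sources emit a product state $\sigma_t$ in run $t$. The sign of sink $i$ then has mean $f_t=4\eps\Tr[O_u\sigma_t^{\mathsf T}]$. For any unit vector $\psi$ we have $\E|\bra\psi U\ketbra01U^\dagger\ket\psi|^2=1/(d^2+d)$. Hence, for every fixed product state, $\E_uf_t^2\le\tau^2:=64\eps^2(d^2+d)^{-k}$. Mixed states follow by convexity.

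For (b), $u$ is a uniform string in $[d]^k$ and $O_u=\ketbra uu$. Each arrow has strength $2\eps(1-1/d)\ge\eps$. Under every hypothesis, the process acts by measuring the outputs of the sources in the computational basis and then drawing the signs. We add the measured string $w_t$ to the record. Given the record, the state of the learner's quantum memory does not depend on the hypothesis. The sign of sink $i$ has mean $f_t=4\eps$ if $w_t=u$ and $f_t=0$ otherwise, so $\E_uf_t^2\le\tau^2:=16\eps^2d^{-k}$.

In both cases, the likelihood ratio of the record is $\prod_t(1+y_{t,i}f_t)$, and $f_t$ is fixed before the signs of run $t$ are drawn. Fix $u$, and put
\[
v_t=\sum_{t'\le t}f_{t'}^2,\qquad v=\tfrac12\ln m,\qquad\xi_i=\prod_{t:\,v_t\le v}(1+y_{t,i}f_t).
\]
Under the null hypothesis, conditioning run by run gives $\E\xi_i=1$ and $\E\xi_i\xi_{i'}=1$ for $i\ne i'$. It also shows that $\xi_i^2/\prod_{t:\,v_t\le v}(1+f_t^2)$ has mean $1$, so $\E\xi_i^2\le e^v$. The average $\bar\xi$ over the sinks therefore satisfies $\E|\bar\xi-1|\le\sqrt{e^v/m}=m^{-1/4}\le1/6$.

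Let $\mathcal E$ be the event that the empty graph is returned. On the event $v_N\le v$, $\xi_i$ is the true likelihood ratio. So, with the subscript $0$ for the null hypothesis,
\[
\frac13\ge\frac1m\sum_i{\Pr}_{i,u}[\mathcal E]\ge\E_0\big[\bar\xi\,\mathbf 1_{\mathcal E}\mathbf 1_{v_N\le v}\big]\ge\frac23-{\Pr}_0[v_N>v]-\frac16 .
\]
The null distribution does not depend on $u$. Averaging over $u$ and using Markov's inequality gives $1/6\le N\tau^2/v$. Thus $N\ge\ln m/(12\tau^2)$.

\emph{Part (c).} Take $m=\lfloor n/2\rfloor$ source--sink pairs. The $i$th pair is connected by the unitary $\exp[\mathrm i\,u_i\theta(\ketbra00-\ketbra11)/2]$, where $u\in\{\pm1\}^m$ is uniform and $\theta=20\eps/m$. Call the process $W_u$.

Suppose that $u$ and $u'$ differ in at least $h=\lceil m/10\rceil$ places. Let the sources in $h$ of these places send $(\ket w+\ket{\bar w})/\sqrt2$, where $w_i=0$ if $u_i=1$, $w_i=1$ otherwise, and $\bar w$ is the complement of $w$. The two processes give opposite relative phases $\pm h\theta$. A product of Pauli measurements at the sinks then has mean $\pm\sin h\theta$. Since $2\eps\le h\theta\le4\eps\le1$, we get $\dist(W_u,W_{u'})\ge2\sin h\theta>2\eps$. An estimate within distance $\eps$ thus determines $u$ up to fewer than $m/10$ errors. A successful method makes at most $m/10+m/3=13m/30$ errors on average.

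If $u$ and $u'$ differ in one place, the states received by the sinks in a local run have root fidelity at least $\cos\theta$, whatever the history. The Bhattacharyya coefficient of the two records is therefore at least $\cos^N\theta$, and their total variation distance is at most $\sqrt{1-\cos^{2N}\theta}\le\sqrt N\theta$. Each sign is then guessed wrongly with probability at least $(1-\sqrt N\theta)/2$. This forces $\sqrt N\theta\ge2/15$, that is, $N\ge m^2/(150\eps)^2$.

\emph{Part (d).} Let $c$ parties receive the letters of a string drawn uniformly from $\mathcal X\subseteq[d]^c$. The other parties receive fixed states, and all outputs are discarded. If $\mathcal X=[d]^c$, the process is Markovian. If $\mathcal X$ is a random subset of size $m=\lfloor d^c/2\rfloor$, the process is at distance at least $1$ from the first one. A model within $\eps$ of the first process must therefore be returned with probability at least $2/3$ in the first case, and at most $1/3$ in the second. But when no string is repeated, the strings have the same distribution in both cases. A repetition has probability at most $N^2/(2m)$, so $N^2\ge2m/3$. \qed

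\subsection*{Cyclic models: proof of Theorem~\ref{thm:cyclic}}

The estimates~\eqref{eq:est} do not use the causal order. Put $R_t=\sqrt{T_t}$ and $\Delta_t=\hat R_t-R_t$. By Lemma~\ref{lem:ineq}(i), $\|\Delta_t\|=O(\sqrt\eta)$. We have $W=XX^\dagger$ and $\hat W=\hat X\hat X^\dagger$, where $X=R_1\cdots R_n$ and $\hat X=\hat R_1\cdots\hat R_n$. Expand
\[
\hat X-X=\sum_{\emptyset\ne J\subseteq[n]}X_J ,
\]
where $X_J$ has $\Delta_t$ in place of $R_t$ for $t\in J$.

Let $J^+$ consist of $J$ and all parties that share a parent with a member of $J$. Then $|J^+|\le(1+k^2)|J|$. The factors of $X_J$ outside $J^+$ commute with all its other factors. Thus $X_J=Z\sqrt Q$, where $Q=T_{[n]\setminus J^+}$ and $Z$ is the product of the factors in $J^+$. It follows that $X_JX_J^\dagger\le\|Z\|^2Q$.

Take any experiment $\{M_x\}$ and let $M=\sum_xM_x$. Since $d^{-|J^+|}Q$ is a process matrix, $\Tr[MQ]=d^{|J^+|}$. Using $\|R_t\|\le\sqrt d$, we get $\|\sqrt MX_J\|_2\le(C_1\sqrt\eta)^{|J|}$ for a constant $C_1$. Therefore
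\[
\|\sqrt M(\hat X-X)\|_2\le\gamma:=(1+C_1\sqrt\eta)^n-1,\qquad\|\sqrt MX\|_2=1 .
\]
By the triangle and Cauchy--Schwarz inequalities,
\[
\sum_x\big|\Tr[M_x(\hat W-W)]\big|=\sum_x\Big|\|\sqrt{M_x}\hat X\|_2^2-\|\sqrt{M_x}X\|_2^2\Big|\le\gamma(2+\gamma).
\]
This is at most $\eps$ when $\eta$ is a small enough multiple of $\eps^2/n^2$. \qed

\end{document}
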